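\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BM}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\Wgt}{\mathsf{Wgt}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\Dive}{\mathsf{Dive}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Quilt}{\mathrm{Quilt}}
\newcommand{\init}{\mathcal{I}_{\bar\Psi}}

\title[Patchwork quilts by time reversal]{Patchwork quilts by time reversal:\\ a short proof of Brownian regularity\\ for polymer weight profiles}
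\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammond proved that the weight profile of scaled Brownian last passage percolation, begun from general initial data, is a patchwork quilt of Brownian fabric, uniformly in the data and the scaling parameter. We give a short proof of a stronger statement: each piece of fabric has density at most two with respect to Brownian motion, and the number of patches has a stretched exponential tail. The proof uses no polymer coalescence, line ensemble or Gibbs property. Its main step is an elementary inequality, obtained by time reversal, that bounds the loss in probability when a profile is lowered. The only facts about the model that we quote are the GUE law of a single passage time and tail bounds for that law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{KPZ universality and Brownian comparison}
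An interface in the Kardar--Parisi--Zhang (KPZ) class that has grown for time $n$ has height fluctuations of order $n^{1/3}$, correlated over distances of order $n^{2/3}$. In these units it is expected to resemble Brownian motion on each bounded interval, however its growth was begun.

For growth from a point, this resemblance is explained by the Brownian Gibbs property~\cite{CH}, which has led to precise density bounds~\cite{BrownianReg,CHH,Dau}. General initial data offer no such property directly. Hammond~\cite{Quilt} treated them, in Brownian last passage percolation, by showing that the profile can be cut into a controlled number of patches, on each of which it follows a process comparable to Brownian bridge. This article gives a new proof of that theorem. We first recall the model and the statement.

\subsection{Brownian last passage percolation}
Let $B(k,\cdot)$, $k \in \Z$, be independent two-sided standard Brownian motions under a law $\PP$. For integers $i \le j$ and reals $s \le t$, set
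$$
M_{i,j}(s,t) = \max_{s = z_i \le \cdots \le z_{j+1} = t} \ \sum_{k=i}^j \big( B(k,z_{k+1}) - B(k,z_k) \big) \, .
$$
For $n \in \N = \{1,2,\dots\}$, the weight of the journey from $x$ to $y$ is
$$
\Wgt_n(x,y) = 2^{-1/2} n^{-1/3} \Big( M_{0,n}\big(2n^{2/3}x, \, n + 2n^{2/3}y\big) - 2n - 2n^{2/3}(y-x) \Big) \, .
$$
It is defined when $x \le y + n^{1/3}/2$, and this restriction is understood in all suprema.

\subsection{Weight profiles from general initial data}
For $\bar\Psi = (\Psi_1,\Psi_2,\Psi_3) \in (0,\infty)^3$, let $\init$ be the class of measurable $f:\R \to \R \cup \{-\infty\}$ with
$$
f(x) \le \Psi_1(1+|x|) \ \text{ for all } x \, , \qquad \sup_{|x| \le \Psi_2} f(x) > -\Psi_3 \, .
$$
The weight profile begun from $f$, written $\Wgt_{n;(*:f,0)}^{(y,1)}$ in~\cite{Quilt}, is
$$
h_{n,f}(y) = \sup_x \big( f(x) + \Wgt_n(x,y) \big) \, .
$$

\subsection{Patchwork quilts}
Let $\overline F = (F_i : i \in \N)$ be continuous functions on $[-1,1]$, the \emph{fabric}. Let $S \subset [-1,1]$ be a finite set of \emph{stitches}, which cuts $[-1,1]$ into $|S|+1$ patches. Then $\Quilt[\overline F,S]$ is the continuous function that takes the value $F_1(-1)$ at $-1$ and differs from $F_i$ by a constant on the $i$th patch.

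For a function $u$, let $u^\circ$ be the restriction of $u - u(-1)$ to $[-1,1]$. Let $u^{\rm br}$ be the function on $[-1,1]$ that vanishes at $\pm 1$ and differs from $u$ by an affine function. We write $\BM$ for the law of standard Brownian motion on $[-1,1]$ started at zero, and $\BM^{\rm br}$ for the law of its bridge.

\begin{definition}[\cite{Quilt}]\label{d.quilt}
A family $X_{n,\alpha}$ of random functions on $[-1,1]$ is \emph{uniformly Brownian patchwork $(\beta_1,\beta_2,\beta_3,\beta_4)$-quiltable} if the following holds. There are $g>0$ and sequences $p,q:\N \to [0,1]$, with $p_j \le j^{-\beta_1+\e}$ and $q_j \le j^{-\beta_3+\e}$ for each $\e>0$ and all large $j$, such that each $(n,\alpha)$ admits an event $E$, random fabric $\overline F$ and random stitches $S$ for which
\begin{enumerate}
\item $\PP(E) \le q_n$;
\item for $\eta \in (0,1-\beta_2^{-1})$, we have $\PP(F_i^{\rm br} \in A) \le C_\eta \, \BM^{\rm br}(A)^{1-\beta_2^{-1}-\eta}$ whenever $\BM^{\rm br}(A) \ge \exp\{-g n^{\beta_4}\}$, with $C_\eta$ independent of $(n,\alpha,i)$;
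\item $\PP(|S| \ge \ell) \le p_\ell$ for all $\ell \in \N$;
\item $X_{n,\alpha} = \Quilt[\overline F,S]$ outside $E$.
\end{enumerate}
\end{definition}

\subsection{The main result}
The main theorem of~\cite{Quilt}, Theorem~1.2 there, states that for $\Psi_2 \ge 1$ the family $h_{n,f}$, $(n,f) \in \N \times \init$, is uniformly Brownian patchwork $(2,3,1/252,1/12)$-quiltable. We prove the following.

\begin{theorem}\label{t.main}
For each $\bar\Psi \in (0,\infty)^3$ there are $C,c>0$ such that every $(n,f) \in \N \times \init$ admits an event $E$, random fabric $\overline F$ and random stitches $S$ for which
\begin{enumerate}
\item $\PP(E) \le C \exp\{-c n^{1/6}\}$;
\item $\PP(F_i^\circ \in A) \le 2 \BM(A)$ for every $i \in \N$ and every Borel set $A$;
\item $\PP(|S| \ge \ell) \le C \exp\{-c \ell^{1/12}\}$ for all $\ell \in \N$;
\item $h_{n,f} = \Quilt[\overline F,S]$ on $[-1,1]$ outside $E$.
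\end{enumerate}
In particular, the family $h_{n,f}$ is uniformly Brownian patchwork $(2,3,1/252,1/12)$-quiltable, and the same is true for any other positive $\beta_1,\beta_3,\beta_4$ and any $\beta_2>1$.
\end{theorem}

The last sentence follows from the four items, because $F_i^{\rm br}$ is the bridge of $F_i^\circ$, so that (2) gives $\PP(F_i^{\rm br} \in A) \le 2\BM^{\rm br}(A)$ for all $A$.

\subsubsection{Earlier work}
The proof in~\cite{Quilt} analyses the forest of maximizing paths. It draws on three companion papers, for Brownian regularity of narrow wedge profiles~\cite{BrownianReg}, localization of starting points~\cite{ModCon} and rarity of disjoint polymers~\cite{NonInt}. Calvert, Hammond and Hegde~\cite[Theorem~6.4]{CHH} replaced bridge by motion in the conclusion, by supplying a stronger input to the same argument. We know of no other proof of the theorem.

For the limiting profile, the KPZ fixed point~\cite{MQR}, Sarkar and Vir\'ag~\cite{SV} proved absolute continuity with respect to Brownian motion. Tassopoulos and Sarkar made this quantitative~\cite{TS1} and proved that it is mutual~\cite{TS2}. These works use the Gibbs property and the representation of the Airy sheet by last passage across the Airy line ensemble. The bound of~\cite{TS1} has the same form as our Proposition~\ref{p.onepatch}, which holds at finite $n$.

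None of these results is used here. Our stitches, unlike those of~\cite{Quilt}, have no interpretation in terms of polymer trees. Nor do we prove \cite[Conjecture~1.3]{Quilt}, which asks for a single patch with density in every $L^p$.

\subsubsection{Sources of the ideas}
The random walk model in Section~\ref{s.lower} is a form of that in~\cite{Sep}. Its reversibility is a version of Burke's theorem~\cite{OY}, related to the skew time reversibility of~\cite{MQR}. The coupling in that section adapts the percolation argument of conditioning on a cluster that avoids a target; see~\cite{BHK}. The exchange of paths in Section~\ref{s.compare} is the switching device of~\cite{KM}. The path extension and chaining arguments of Section~\ref{s.height} follow methods of~\cite{BSS}, and lower bounds of the kind in Proposition~\ref{p.height}(3) are studied in~\cite{BGHK}. Stopping a martingale at its successive doublings is classical. To our knowledge, Lemma~\ref{l.lower}, Proposition~\ref{p.compare} and the use of doubling times as stitches are new.

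\section{A rough guide to the proof}

Replace the Brownian motions by simple random walks, so that the profile $H$ takes finitely many values. Lemma~\ref{l.lower} says that, if $\omega \le \gamma$ are two paths with the same final point, then
$$
\PP(H=\omega) \ \ge \ \PP(H=\gamma) \cdot \PP\big(H \le \omega \text{ wherever } \omega<\gamma\big) \, .
$$
This holds for every initial condition, and it takes the place of the Gibbs property.

Now let an independent random walk start above $H$, dive below it across $[-1,1]$, and come back up. Exchange the two paths along the dive. The profile is lowered, at a cost that the inequality controls, and its old course over $[-1,1]$ is now carried by the walk. So no behaviour on $[-1,1]$ is much likelier for a profile of bounded height than for the walk. Donsker's theorem, at fixed $n$, transfers this to the Brownian model (Section~\ref{s.compare}).

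Crude estimates on the height (Section~\ref{s.height}) then show that, outside an error event, the profile has a density with respect to Brownian motion whose logarithm has a light tail. Finally we reveal the profile from left to right and place a stitch each time the density martingale reaches a new power of two (Section~\ref{s.quilt}).

\section{Tools: the law of one passage time}\label{s.tools}

Throughout, $C$ and $c$ are positive constants whose values may change from line to line. They never depend on $n$ or $f$.

Let $\lambda_N$ be the largest coordinate of a point of $\R^N$ with density proportional to $\prod_{i<j}(x_i-x_j)^2 \prod_i e^{-x_i^2/2}$. This is the top eigenvalue of the Gaussian unitary ensemble. We quote two results.

\begin{theorem}[\cite{Bar,GTW}]\label{t.gue}
With $N=j-i+1$, the passage time $M_{i,j}(s,t)$ has the law of $(t-s)^{1/2}\lambda_N$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1 and 4]{LR}}]\label{t.lr}
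There is an absolute constant $C$ such that, for $N \in \N$ and $0<\e\le 1$,
$$
\PP\big(\lambda_N \ge 2\sqrt N(1+\e)\big) \le Ce^{-N\e^{3/2}/C} \, , \qquad
\PP\big(\lambda_N \le 2\sqrt N(1-\e)\big) \le Ce^{-N^2\e^{3}/C} \, .
$$
If $\e \le 1/C$, the second probability is also at least $C^{-1}e^{-CN^2\e^3}$.
\end{theorem}

In terms of $\chi_N = N^{1/6}(\lambda_N-2\sqrt N)$, we have
\begin{align}
ce^{-Cr^3} \le \PP(\chi_N \le -r) &\le Ce^{-cr^3} && \text{for } 0<r\le cN^{2/3} \, , \label{e.cubic}\\
\PP(|\chi_N| \ge r) &\le Ce^{-cr} && \text{for all } r \ge 0 \, . \label{e.exp}
\end{align}
Only (\ref{e.exp}) for $r \ge N^{2/3}$ needs comment. The top eigenvalue is a $1$-Lipschitz function of a standard Gaussian vector, and its median is $2\sqrt N+O(1)$. Gaussian concentration thus gives the bound $C\exp\{-cr^2N^{-1/3}\}$, which suffices.

\section{The cost of lowering a profile}\label{s.lower}

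Fix $N,T \in \N$. A \emph{walk} is a function $u:\llbracket 0,T \rrbracket \to \Z$ with steps $\pm1$ and $u(t) \equiv t \pmod 2$. A \emph{stack} is a list of walks $U_0 \le U_1 \le \cdots \le U_N$. Let $\xi_k(t)$, for $1 \le k \le N$ and $1 \le t \le T$, be independent uniform signs. Given a walk $\phi$, the \emph{forward rule} sets $H_0=\phi$, $H_k(0)=\phi(0)$ and
\begin{equation}\label{e.forward}
H_k(t) = \big(H_k(t-1)+\xi_k(t)\big) \vee H_{k-1}(t) \, .
\end{equation}
Thus each walk moves freely except when pushed up by the one beneath it, and the result is a stack. Unfolding the recursion shows that $H_N$ is a last passage profile:
\begin{equation}\label{e.unfold}
H_N(t) = \max_{s \le t}\big(\phi(s)+M^\xi(s,t)\big) \, , \qquad
M^\xi(s,t) = \max_{s=t_0\le\cdots\le t_N=t} \ \sum_{k=1}^N \ \sum_{t_{k-1}<r\le t_k}\xi_k(r) \, .
\end{equation}

\begin{lemma}\label{l.lower}
Let $\omega \le \gamma$ be walks with $\omega(T)=\gamma(T)$, and let $I=\{t:\omega(t)<\gamma(t)\}$. Then
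$$
\PP(H_N=\omega) \ \ge \ \PP(H_N=\gamma) \cdot \PP(H_N \le \omega \text{ on } I) \, .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: reversal.} The \emph{backward rule} starts from a top row $K_N(\cdot)$ and a final column $K_\cdot(T)$, and sets
\begin{equation}\label{e.backward}
K_{k-1}(t-1) = \big(K_{k-1}(t)-\xi_k(t)\big) \wedge K_k(t-1) \, .
\end{equation}
Let $z=(z_0\le\cdots\le z_N)$ be integers of the parity of $T$ with $z_N=\gamma(T)$. If the top row is $\gamma$ and the final column is $z$, then (\ref{e.backward}) produces a stack.

For a stack $U$, let $J(U)$ count the pairs $(k,t)$ with $U_{k-1}(t)>U_k(t-1)$. At such a pair, both $U_{k-1}$ and $U_k$ step up between times $t-1$ and $t$, and the value of $\xi_k(t)$ is irrelevant in both (\ref{e.forward}) and (\ref{e.backward}). At any other pair, each rule reproduces $U$ for exactly one value of $\xi_k(t)$. So each rule, when begun from the boundary values of $U$, produces $U$ with the same probability $2^{J(U)-NT}$. Write
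$$
\Hit(K)=\big\{K_0=\phi \text{ and } K_k(0)=\phi(0) \text{ for all } k\big\} \, .
$$
Summing over the stacks with the prescribed values on all four sides gives
\begin{equation}\label{e.reverse}
\PP\big(H_N=\gamma, \ H_\cdot(T)=z\big) = \PP\big(\Hit(K)\big) \, , \qquad \text{where $K$ is begun from $(\gamma,z)$.}
\end{equation}

\emph{Step 2: coupling.} Let $\xi'$ be an independent copy of $\xi$. We run the backward rule three times.
\begin{itemize}
\item $K$ is begun from $(\gamma,z)$ and uses the signs $\xi$.
\item $K'$ has top row equal to $\omega$ on $I$ and to $+\infty$ elsewhere, and final column $+\infty$. It uses the signs $\xi'$.
\item $K''$ is begun from $(\omega,z)$. At $(k,t)$ it uses $\xi_k(t)$ if $K''_{k-1}(t)=K_{k-1}(t)$, and $\xi'_k(t)$ otherwise.
\end{itemize}
The choice made at $(k,t)$ depends only on signs with time index greater than $t$. Hence the signs used by $K''$ are independent and uniform, and (\ref{e.reverse}) applies to $K''$ with $\omega$ in place of $\gamma$.

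We claim that
\begin{equation}\label{e.sandwich}
K \wedge K' \le K'' \le K \, .
\end{equation}
This holds on the top row and the final column. Suppose that it holds at $(k-1,t)$ and $(k,t-1)$. Let $a,a',a''$ be the first terms of the minimum in (\ref{e.backward}) for the three arrays. To obtain (\ref{e.sandwich}) at $(k-1,t-1)$, it is enough to check that $a\wedge a' \le a'' \le a$. If $K''_{k-1}(t)=K_{k-1}(t)$, then $a''=a$. If not, then the inductive hypothesis and parity give
$$
K'_{k-1}(t) \le K''_{k-1}(t) \le K_{k-1}(t)-2 \, .
$$
In this case $K'$ and $K''$ use the same sign, so $a' \le a'' \le K_{k-1}(t)-1 \le a$. The claim follows.

\emph{Step 3: conclusion.} Suppose that $\Hit(K)$ occurs and that $K'_0 \ge \phi$. By (\ref{e.sandwich}), $K''_0=\phi$ and $\phi(0)=K''_0(0) \le K''_k(0) \le K_k(0)=\phi(0)$. So $\Hit(K'')$ occurs. Since $K$ and $K'$ are independent,
$$
\PP\big(\Hit(K'')\big) \ge \PP\big(\Hit(K)\big) \, \PP(K'_0 \ge \phi) \, .
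$$
Unfolding (\ref{e.backward}) gives $K'_0(s)=\min\{\omega(t)-M^{\xi'}(s,t): t \in I, \, t \ge s\}$. Thus $K'_0 \ge \phi$ exactly when $\phi(s)+M^{\xi'}(s,t) \le \omega(t)$ for all $t \in I$ and $s \le t$. By (\ref{e.unfold}), this has probability $\PP(H_N \le \omega \text{ on } I)$. Now apply (\ref{e.reverse}) to $K$ and $K''$, and sum over $z$.
\end{proof}

\section{Profiles of bounded height have bounded density}\label{s.compare}

\begin{proposition}\label{p.compare}
There is an absolute constant $C$ with the following property. Let $n \in \N$. Let $f$ be bounded above, and suppose that $\{f>-\infty\}$ is a non-empty bounded subset of $(-\infty,n^{1/3}/2-3]$. Then $h=h_{n,f}$ is continuous on $[-2,2]$ and, for all $m \ge 1$ and Borel sets $A$,
$$
\PP\big(h^\circ \in A, \ |h|<m \text{ on } [-2,2]\big) \cdot \PP\big(h<-2m \text{ on } [-2,2]\big) \ \le \ e^{Cm^2}\,\BM(A) \, .
$$
\end{proposition}

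\begin{proof}
\emph{Step 1: approximation by walks.} The value of $n$ is fixed in this proof. Set $N=n+1$ and $\mu=2^{1/2}n^{1/3}$. Let $M(s,y)$ be the passage time from $s$ to $y$ across the $N$ processes $y \mapsto 2^{-1/2}n^{-1/3}B(k,n+2n^{2/3}y)$, $0 \le k \le n$, whose increments are those of standard Brownian motions. Substituting $x=s+n^{1/3}/2$, we find that
$$
h(y)=\sup_s\big(g(s)+M(s,y)\big)-\mu y \, , \qquad g(s)=f(s+n^{1/3}/2)+\mu s-2^{-1/2}n^{2/3} \, .
$$
The function $g$ is bounded above, and equals $-\infty$ outside $[-b,-3]$ for some integer $b$. Let $w$ be the modulus of continuity of $M$ on $\{-b \le s \le y \le 2\}$. It is also a modulus of continuity for $h(y)+\mu y$ on $[-2,2]$.

Let $\e \to 0$ with $\e^{-2} \in \N$, and set $T=(b+2)\e^{-2}$. Identify $t \in \llbracket 0,T \rrbracket$ with the grid point $y=-b+\e^2t$. For a walk $u$, set $\hat u(y)=\e u(t)-\mu y$, interpolated linearly and viewed as an element of $\mathcal C[-2,2]$. The function
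$$
g_\e(s)=\sup_{s'}\big(g(s')-\e^{-1}|s-s'|\big)
$$
is $\e^{-1}$-Lipschitz. Rounding $\e^{-1}g_\e(-b+\e^2t)$ up to an integer of the parity of $t$ therefore defines a walk $\phi$. Let $H=H_N$ be the profile (\ref{e.unfold}) begun from $\phi$.

Then $\hat H \to h$ in law. Indeed, by the theorems of Donsker and Skorokhod, we may couple so that $\e M^\xi-M \to 0$ uniformly over grid points. Rounding alters $g_\e$ by at most $2\e$. Finally, for $y \in [-2,2]$, the maximum of $g_\e(s)+M(s,y)$ over grid points $s \le y$ exceeds $\sup_s(g(s)+M(s,y))$ by at most $\sup_{\delta \ge 0}(w(\delta)-\delta/\e)$, and falls short of it by at most $\e+w(\e^2)$. Both errors tend to zero.

\emph{Step 2: exchange.} Define open subsets of $\mathcal C[-2,2]$ by
\begin{gather*}
\Mod=\{u: |u|<m\} \, , \qquad \Low=\{u: u<-2m\} \, ,\\
\Dive=\big\{u: \ u(-2) \wedge u(2)>m, \ \ u<-m \text{ on } [-1,1], \ \ u>-2m \text{ on } [-2,2]\big\} \, .
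\end{gather*}
Let $V$ be a random walk on the grid points of $[-2,2]$ that steps up with probability $(1+\mu\e)/2$. Give it a deterministic starting point, of the correct parity, such that $\hat V(-2) \to 2m$. Then $\hat V$ converges in law to a standard Brownian motion $V_*$ with $V_*(-2)=2m$.

Take a walk $\gamma$ with $\hat\gamma \in \Mod$ and a trajectory $v$ of $V$ with $\hat v \in \Dive$. The difference $v-\gamma$ is even and changes by at most two at each step. It is positive at $\pm2$ and negative on $[-1,1]$. So it has a last zero in $(-2,-1)$ and a first zero in $(1,2)$. Exchange $\gamma$ and $v$ between these zeros. This turns $\gamma$ into a walk $\omega$, and $v$ into a trajectory $v'$, with the following properties.
\begin{itemize}
\item The map $(\gamma,v) \mapsto (\omega,v')$ is injective, because the exchange preserves the set of meeting points.
\item We have $v'=\gamma$ on $[-1,1]$. Also $\PP(V=v')=\PP(V=v)$, because $v'$ and $v$ share their endpoints.
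\item We have $\omega \le \gamma$ and $\omega(T)=\gamma(T)$, and $\hat\omega>-2m$ wherever $\omega<\gamma$. By Lemma~\ref{l.lower}, $\PP(H=\omega) \ge \PP(H=\gamma)\,\PP(\hat H \in \Low)$.
\end{itemize}
For any bounded continuous $\Phi:\mathcal C[-1,1] \to [0,\infty)$, it follows that
$$
\Phi(\hat\gamma^\circ)\,\PP(H=\gamma)\,\PP(V=v)\,\PP(\hat H \in \Low) \ \le \ \Phi\big((\hat v')^\circ\big)\,\PP(H=\omega)\,\PP(V=v') \, .
$$
Summing over $(\gamma,v)$ and using injectivity,
$$
\EE\big[\Phi(\hat H^\circ); \hat H \in \Mod\big]\cdot\PP(\hat V \in \Dive)\cdot\PP(\hat H \in \Low) \ \le \ \EE\,\Phi(\hat V^\circ) \, .
$$

\emph{Step 3: the limit.} Since the three sets are open, the portmanteau theorem gives
$$
\EE\big[\Phi(h^\circ); h \in \Mod\big]\cdot\PP(V_* \in \Dive)\cdot\PP(h \in \Low) \ \le \ \int \Phi \, {\rm d}\BM \, .
$$
An inequality between finite Borel measures that holds for all such $\Phi$ holds for all Borel sets. It remains to bound $\PP(V_* \in \Dive)$. Let $\theta$ interpolate linearly the values $2m,-3m/2,-3m/2,2m$ at the points $-2,-1,1,2$. The uniform ball of radius $1/2$ about $\theta$ lies in $\Dive$. By the Cameron--Martin formula and Jensen's inequality, its probability is at least $c\exp\{-\frac12\int(\theta')^2\} \ge e^{-Cm^2}$.
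\end{proof}

\section{Bounded heights are typical, and low heights are possible}\label{s.height}

To use Proposition~\ref{p.compare}, we must show that the height restriction usually holds and that the second factor is not too small. We make no attempt to optimize exponents.

\begin{proposition}\label{p.height}
For $\Lambda \ge 1$ there are $C,c,n_0>0$ such that, for $n \ge n_0$ and $R \ge 1$,
\begin{enumerate}
\item $\PP\big(\sup_{x, \, |y| \le 2}(\Wgt_n(x,y)+\Lambda|x|) \ge R\big) \le Ce^{-c\sqrt R}$;
\item $\PP\big(\inf_{|y| \le 2}\Wgt_n(x,y) \le -R\big) \le Ce^{-cR}$ for each $x \in [-\Lambda,\Lambda]$;
\item $\PP\big(\sup_{|x| \le R, \, |y| \le 2}\Wgt_n(x,y)<-R\big) \ge e^{-CR^6}$, provided that $R \le cn^{1/3}$.
\end{enumerate}
\end{proposition}

We work with the centred passage times $L_{i,j}(s,t)=M_{i,j}(s,t)-(t-s)-(j-i+1)$. They satisfy
$$
\Wgt_n(x,y)=2^{-1/2}n^{-1/3}\big(L_{0,n}(2n^{2/3}x,n+2n^{2/3}y)+1\big) \, ,
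$$
and concatenation of paths gives $L_{i,k}(s,t') \ge L_{i,j}(s,t)+L_{j+1,k}(t,t')$. By Theorem~\ref{t.gue}, with $N=j-i+1$ and $u=t-s$,
\begin{equation}\label{e.law}
L_{i,j}(s,t) \ \stackrel{(d)}{=} \ u^{1/2}N^{-1/6}\chi_N-\big(\sqrt u-\sqrt N\big)^2 \, .
\end{equation}
In particular, for $r \ge 0$,
\begin{equation}\label{e.near}
\PP\big(L_{i,j}(s,t)<-w^2/N-\sqrt2\,rN^{1/3}\big) \le \PP(\chi_N \le -r) \qquad \text{if } |u-N| \le w \le N \, .
\end{equation}
The next lemma reduces a maximum over endpoints to a single passage time.

\begin{lemma}\label{l.extend}
Let $k \in \N$, $0<w \le k$ and $s_0 \le n+2w$. Set
$$
X=\max\big\{L_{0,n}(s,t): s \le t, \ |s-s_0| \le w, \ |t-n| \le w\big\} \, , \qquad Z=L_{-k,n+k}(s_0-k,n+k) \, .
$$
Then, for $r \ge 0$,
$$
\PP\big(Z<X-2w^2/k-3rk^{1/3} \, \big| \, X\big) \le 2\,\PP(\chi_k \le -r) \, .
$$
\end{lemma}

\begin{proof}
Condition on $B(0,\cdot),\dots,B(n,\cdot)$, and let $(s,t)$ be the lexicographically first maximizer. Then $Z \ge L_{-k,-1}(s_0-k,s)+X+L_{n+1,n+k}(t,n+k)$. The two outer terms use Brownian motions on which we have not conditioned, and (\ref{e.near}) applies to each with $N=k$.
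\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.height}]
\textbf{(1).} The range of $(x,y)$ is covered by the boxes $|x-j| \le 2$, $|y| \le 2$, for integers $j \le n^{1/3}/2+2$. For the $j$th box, apply Lemma~\ref{l.extend} with $k=n$, $w=4n^{2/3}$ and $s_0=2n^{2/3}j$. Take $r$ to be a constant for which the bound there is at most $1/2$. Then $\PP(X \ge a) \le 2\,\PP(Z \ge a-Cn^{1/3})$ for every $a$.

The law of $Z$ is (\ref{e.law}) with $N=3n+1$ and $u=3n-2n^{2/3}j$. Here $u^{1/2}N^{-1/6} \le Cn^{1/3}(1+|j|)^{1/2}$ and, for $n$ large in terms of $\Lambda$,
$$
n^{-1/3}\big(\sqrt u-\sqrt N\big)^2 \ \ge \ n^{-1/3}\frac{(u-N)^2}{2(u+N)} \ \ge \ c\,|j|\big(|j| \wedge n^{1/3}\big) \ \ge \ \sqrt2(\Lambda+1)|j|-C \, .
$$
The probability that $\Wgt_n(x,y)+\Lambda|x|$ reaches $R$ in the $j$th box is thus at most
$$
2\,\PP\big(C(1+|j|)^{1/2}|\chi_N| \ge R+|j|-C\big) \le C\exp\big\{-c(R+|j|)^{1/2}\big\} \, ,
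$$
by (\ref{e.exp}) and $1+|j| \le R+|j|$. Now sum over $j$.

\textbf{(2).} Let $s=2n^{2/3}x$, and let $d$ be the largest integer with $8^d \le n/2$. For $|t-n| \le 4n^{2/3}$ and $0 \le k \le d$, set $n_k=n-8^k$ and $t_k=4^k\lfloor 4^{-k}t\rfloor-8^k$. Then
$$
L_{0,n}(s,t) \ \ge \ L_{0,n_d}(s,t_d)+\sum_{k=0}^{d-1}L_{n_{k+1}+1,n_k}(t_{k+1},t_k)+L_{n,n}(t_0,t) \, .
$$
Bound the last term below by $-3-\sup_{0 \le v \le 2}|B(n,t_0+v)-B(n,t_0)|$ and assign it level $0$. Assign level $k$ to the $k$th summand and level $d$ to the first term.

A term of level $k$ depends on $t$ only through $\lfloor 4^{-k}t\rfloor$, so at most $C4^{d-k}$ such terms arise as $t$ varies. Each is less than $-r2^k$ with probability at most $Ce^{-cr}$. For the last term this is a Gaussian bound. For the others it follows from (\ref{e.near}) and (\ref{e.exp}): the $k$th summand has $N=7\cdot 8^k$ and $|u-N| \le 3\cdot 4^k$, while the first term has $n/2 \le N \le n$ and $|u-N| \le Cn^{2/3}$.

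Take $r=R(d-k+1)$ at level $k$. For large $R$, a union bound shows that all terms obey their lower bounds, except with probability $C\sum_{i \ge 0}4^ie^{-cR(i+1)} \le Ce^{-cR}$. When they do, $L_{0,n}(s,t) \ge -5R2^d \ge -5Rn^{1/3}$ for every $t$ in the range. Adjusting the constants gives (2).

\textbf{(3).} Let $\delta \in (0,1)$ be a constant to be chosen, let $n \ge 1/\delta$, and set $a=R^2/\delta$. Apply Lemma~\ref{l.extend} with
$$
k=\lceil\delta n\rceil \, , \qquad w=4Rn^{2/3} \, , \qquad s_0=0 \, , \qquad r=\tfrac13 a(n/k)^{1/3} \, .
$$
Then $2w^2/k+3rk^{1/3} \le 33an^{1/3}$ and $r^3 \ge a^3/(54\delta)$. The law of $Z$ is (\ref{e.law}) with $N=n+2k+1$ and $u=N-1$, so that $u^{1/2}N^{-1/6} \ge n^{1/3}/2$. Hence
\begin{align*}
\PP\big(X \le -3an^{1/3}\big) &\ge \PP\big(Z \le -36an^{1/3}\big)-2\,\PP(\chi_k \le -r)\\
&\ge \PP(\chi_N \le -72a)-2\,\PP(\chi_k \le -r) \ \ge \ c_0e^{-C_0a^3}-C_0e^{-c_0a^3/\delta} \, .
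\end{align*}
Here $c_0$ and $C_0$ are absolute constants, supplied by (\ref{e.cubic}). The range conditions in (\ref{e.cubic}), and the requirement $w \le k$, hold when $R \le cn^{1/3}$ for some $c=c(\delta)$. Fix $\delta$ so small that the second term is at most half the first for all $a \ge 1$. The right-hand side is then at least $e^{-CR^6}$. Finally, $X \le -3an^{1/3}$ forces every weight in (3) to be at most $2^{-1/2}(1-3a)<-R$.
\end{proof}

\section{Sewing the quilt: the derivation of the main result}\label{s.quilt}

We first combine the last two sections into a comparison on the whole of $[-1,1]$.

\begin{proposition}\label{p.onepatch}
Given $\bar\Psi$, there are $C,c,n_0>0$ such that the following holds for $n \ge n_0$ and $f \in \init$. There is an event $E$, determined by $B(0,\cdot),\dots,B(n,\cdot)$, with $\PP(E) \le Ce^{-cn^{1/6}}$. Outside $E$, the profile $h=h_{n,f}$ is continuous on $[-1,1]$. Moreover, for $\ell \in \N$,
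$$
\BM(A) \le 2^{-\ell} \quad \text{implies} \quad \PP(h^\circ \in A, \ E^c) \le C\exp\{-c\ell^{1/12}\} \, .
$$
\end{proposition}

\begin{proof}
Choose $x_0$ with $|x_0| \le \Psi_2$ and $f(x_0)>-\Psi_3$. For $m \ge m_0=2+\Psi_1+\Psi_2+\Psi_3$, let $\Good_m$ be the event that, for all $|y| \le 2$ and all $x \le y+n^{1/3}/2$,
$$
f(x)+\Wgt_n(x,y) \le m-1-|x| \qquad \text{and} \qquad f(x_0)+\Wgt_n(x_0,y)>-m \, .
$$
Parts (1) and (2) of Proposition~\ref{p.height}, with $\Lambda=(\Psi_1+1) \vee \Psi_2$, give $\PP(\Good_m^c) \le Ce^{-c\sqrt m}$.

Let $f_m$ equal $f$ on $[-2m,2m]$ and $-\infty$ elsewhere. On $\Good_m$, we have $|h|<m$ on $[-2,2]$, and points $x$ with $|x|>2m$ contribute less than $-m-1$ to the supremum that defines $h$. So $h=h_{n,f_m}$ on $[-2,2]$ on this event.

Set $m_*=c_1n^{1/3}$ for a small constant $c_1>0$, take $n$ large, and suppose that $m_0 \le m \le m_*$. Then $f_m$ meets the hypotheses of Proposition~\ref{p.compare}. Since $f_m \le 3\Psi_1m$, Proposition~\ref{p.height}(3) with $R=(2+3\Psi_1)m$ shows that $h_{n,f_m}<-2m$ on $[-2,2]$ with probability at least $e^{-Cm^6}$. Proposition~\ref{p.compare} now gives
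\begin{equation}\label{e.good}
\PP(h^\circ \in A, \ \Good_m) \le e^{C_1m^6}\,\BM(A)
\end{equation}
for a constant $C_1$.

Let $E=\Good_{m_*}^c$. This event has the stated probability, and $h$ is continuous outside it. For large $\ell$, take $m=m_* \wedge c_2\ell^{1/6}$, where $C_1c_2^6=\frac12\log 2$. If $\BM(A) \le 2^{-\ell}$, then (\ref{e.good}) yields
$$
\PP(h^\circ \in A, \ E^c) \le 2^{-\ell/2}+\PP\big(\Good_{m_*} \setminus \Good_m\big) \, .
$$
The last term is zero if $m=m_*$, and is at most $C\exp\{-c\ell^{1/12}\}$ otherwise. Small values of $\ell$ are absorbed by increasing $C$.
\end{proof}

Any process that is absolutely continuous with respect to Brownian motion can be sewn from fabric of bounded density.

\begin{lemma}\label{l.sew}
Let $X$ have law $\nu \ll \BM$, and let $B'$ be independent of $X$ with law $\BM$. There are fabric $\overline F$ and stitches $S$, measurable functions of $(X,B')$, such that $X=\Quilt[\overline F,S]$ almost surely, each $F_i$ has law at most $2\BM$, and
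$$
\PP(|S| \ge \ell) \le \sup\big\{\nu(A): \BM(A) \le 2^{-\ell}\big\} \qquad \text{for all } \ell \in \N \, .
$$
\end{lemma}

\begin{proof}
Work on the canonical space of the pair $(X,B')$, and let $\QQ=\BM \otimes \BM$. The actual law of the pair has density $D=\frac{{\rm d}\nu}{{\rm d}\BM}(X)$ with respect to $\QQ$. Let $(\mathcal F_y)$ be the augmented filtration of $X$ under $\QQ$. This is a Brownian filtration, so the martingale $D_y=\EE_\QQ[D \, | \, \mathcal F_y]$ has a continuous version, with $D_{-1}=1$. Set
$$
\tau_0=-1 \, , \qquad \tau_i=1 \wedge \inf\{y: D_y \ge 2^i\} \, , \qquad S=\{\tau_i: i \ge 1, \ \tau_i<1\} \, .
$$
By continuity, $S$ is finite, the times $\tau_i$ increase strictly until they reach $1$, and $D_{\tau_i} \le 2D_{\tau_{i-1}}$. The event $\{|S| \ge \ell\}=\{\tau_\ell<1\}$ depends only on $X$, and has $\BM$-measure at most $2^{-\ell}$ by Doob's inequality. This proves the bound on $|S|$.

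Let $F_i$ start at zero and follow the increments of $X$ on $[\tau_{i-1},\tau_i]$ and those of $B'$ elsewhere:
$$
F_i(y)=B'(y)+(X-B')(y \wedge \tau_i)-(X-B')(y \wedge \tau_{i-1}) \, .
$$
Then $X=\Quilt[\overline F,S]$. Under $\QQ$, the process $F_i$ is a continuous martingale with quadratic variation $y+1$ in the filtration $\mathcal F_{y \vee \tau_{i-1}} \vee \sigma(B'(s): s \le y)$. By L\'evy's characterization, it is a Brownian motion independent of $\mathcal F_{\tau_{i-1}}$. It is also measurable with respect to $\mathcal F_{\tau_i} \vee \sigma(B')$, and the conditional expectation of $D$ given this $\sigma$-algebra is $D_{\tau_i}$. Therefore
$$
\PP(F_i \in A)=\EE_\QQ\big[D_{\tau_i}\mathbf 1_{F_i \in A}\big] \le 2\,\EE_\QQ\big[D_{\tau_{i-1}}\mathbf 1_{F_i \in A}\big]=2\,\BM(A) \, . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $B'=B(-1,\cdot)^\circ$, which is independent of $B(0,\cdot),\dots,B(n,\cdot)$. Increase $n_0$ so that the event $E$ of Proposition~\ref{p.onepatch} has probability at most $1/2$ for $n \ge n_0$. For $n<n_0$, let $E$ be the whole sample space. In both cases (1) holds for a suitable $C$. On $E$, set $S=\emptyset$ and $F_i=B'$ for all $i$.

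For $n \ge n_0$, let $\nu$ be the conditional law of $h_{n,f}^\circ$ given $E^c$. By Proposition~\ref{p.onepatch},
$$
\sup\big\{\nu(A): \BM(A) \le 2^{-\ell}\big\} \le 2C\exp\{-c\ell^{1/12}\} \, .
$$
Letting $\ell \to \infty$ shows that $\nu \ll \BM$. On $E^c$, take $S$ and $\overline F$ from Lemma~\ref{l.sew}, applied under $\PP(\,\cdot \, | \, E^c)$ to $X=h_{n,f}^\circ$ and $B'$, and add the constant $h_{n,f}(-1)$ to each $F_i$. The last display gives (3). Adjoining a null set to $E$ gives (4). The conditional law of $F_i^\circ$ is $\BM$ given $E$, and is at most $2\BM$ given $E^c$. This gives (2) and completes the proof.
\end{proof}

\end{document}
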